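# Gaussian and stable fluctuations of an epidemic on a random network with households

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Sirl and Trapman found the limiting expected size of a major SIR outbreak on a configuration network with households, assuming that the degrees have finite variance. We determine the fluctuations of this size for a general infectious period. A law of large numbers holds whenever the degrees have finite mean. A central limit theorem on the usual scale holds if and only if they have finite variance, and its variance has a closed form. Power-law degrees with tail index in (1,2) give an explicit stable limit. For tail index in (0,1), the infected fraction itself has a limit that is in general random.

## 1. Introduction

### The model

There are $m$ households of $n$ individuals. Individual $i$ has $D_i$ half-edges, where the $D_i$ are independent copies of $D$. The half-edges are paired uniformly at random, and a left-over half-edge is ignored.

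The infectious periods $I_i$ are i.i.d. and independent of the network. Given $I_i$, an infected individual $i$ infects each housemate with probability $1-e^{-\lambda_LI_i}$ and transmits along each of its half-edges with probability $P_i=1-e^{-\lambda_GI_i}$, all independently. In particular, parallel edges transmit separately. Write $P$ for a copy of $P_i$ and $p=\mathbb EP$.

One uniformly chosen individual, the *seed*, is initially infected. Let $Z$ be the number of individuals ever infected. A *major outbreak* is the event $G$ that at least $\log m$ households are infected. All limits are as $m\to\infty$.

### Previous results

- **This model.** Ball, Sirl and Trapman [1] assume $\mathbb ED^2<\infty$. They identify a threshold parameter $R_*$ and, for $R_*>1$, the limits of $\mathbb P(G)$ and $\mathbb E[Z\mid G]/m$.
- **Laws of large numbers.** These are known for percolation on configuration models with communities (van der Hofstad, van Leeuwaarden and Stegehuis [9]), and for Markovian epidemics without households (Janson, Luczak and Windridge [14]).
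- **Fluctuations of epidemics.** Ball [2] proves central limit theorems for the final size with a general infectious period, for *bounded degrees and no households*. He remarks that the proofs extend in principle to models with cliques, but that calculating the variances may be difficult.
- **Fluctuations of the giant component.** Here unbounded degrees are covered by Ball and Neal [3], Barbour and Röllin [4] and Janson [10]. Janson [10, 11] also transfers such results to simple graphs.
- **Heavy tails.** Nogawa and Hasegawa [16] use simulations and an approximate calculation for epidemics without households, started from the largest hub. For degree tail index $\alpha\in(1,2)$ they predict non-Gaussian fluctuations with exponent $1/\alpha$.

### What is new

We replace the convergence of means in [1] by limit laws for $Z$. Compared with [2], we allow households, compute the variance, and replace bounded degrees by a necessary and sufficient moment condition. When that condition fails, we obtain stable limits with the exponent predicted in [16].

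To my knowledge, the sharp conditions and the non-Gaussian limit theorems below are new for epidemics even when $n=1$. Theorem 4 also contains a central limit theorem for the giant component, for which I claim no novelty.

The proof borrows exponential clocks and the analysis of a hitting time from Janson and Luczak [12, 13], local susceptibility sets as used in [1], and the marking of transmitting half-edges from [2]. In clock time the households evolve independently. Moreover, an individual of high degree is infected so early that it contributes very little noise. This is why first moments suffice in the main estimate.

## 2. Results

### Household types

Sample all potential transmissions in advance, and call a half-edge *open* if its owner would transmit along it, and *closed* otherwise.

The *type* $\kappa$ of a household consists of its individuals, the digraph of potential infections among them, its half-edges with their owners, and the set of open half-edges. There are countably many types. For a given type, let

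- $n$, $d$ and $\omega$ be its numbers of individuals, half-edges and open half-edges;
- $\omega_i$ be the number of open half-edges owned by $i$;
- $\mathcal S_i$ be the set of half-edges whose owner can reach $i$ within the household, including those owned by $i$.

Put $s_i=|\mathcal S_i|$, so that $\omega_i\le s_i$. Define
$$u_\kappa(x)=\sum_i x^{s_i},\qquad w_\kappa(x)=\sum_i\omega_ix^{s_i}+(d-\omega)x,\qquad a_\kappa(x)=dx^2-w_\kappa(x).$$

Let $\nu$ be a law on types, with expectation $\nu[\cdot]$. Write $u,w,a$ for the $\nu$-averages of these functions. Suppose that
$$\mu:=\nu[d]\in(0,\infty),\quad \nu[n^2]<\infty,\quad R:=\frac1\mu\,\nu\Big[\sum_i\omega_i(s_i-1)\Big]\in(1,\infty],\quad w'(0)>0.\tag{H}$$

The function $a(x)/x$ is concave on $[0,1]$. It equals $-w'(0)<0$ at $0$, vanishes at $1$, and has left derivative $\mu(1-R)<0$ at $1$. Hence $a$ has a unique zero $z\in(0,1)$. Moreover $a<0$ on $(0,z)$, $a>0$ on $(z,1)$, and $a'(z)>0$. Put
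$$\rho=\rho(\nu)=\nu[n]-u(z)>0,\qquad c=\frac{u'(z)}{a'(z)}>0,\qquad \chi=2c^2\mu z^2(1-z^2).$$

Take $\kappa\sim\nu$, give its half-edges independent Bernoulli($z$) variables $\xi_g$, and set
$$\Phi=n+cz^2d-\sum_i(1+c\omega_i)\prod_{g\in\mathcal S_i}\xi_g-c\sum_{g\text{ closed}}\xi_g .$$

In Theorems 1–3, $\nu$ is the type law of the model in Section 1. Let $f$ be the generating function of $D$, and let $f_M$ be that of the number of housemates who can reach a given individual within the household. Who can reach $i$ is independent of $I_i$, so
$$u(x)=nf(x)f_M(f(x)),\qquad w(x)=nx\big\{(1-p)\,\mathbb ED+pf'(x)f_M(f(x))\big\}.$$
Thus $R=R_*$, and the substitution $x=1-p+ps$ shows that $\rho/n$ is the limiting mean infected fraction of [1]. Condition (H) holds when $\mathbb ED<\infty$, $0<p<1$ and $R_*>1$. The last condition is automatic if $\mathbb ED^2=\infty$.

### Statements

**Theorem 1.** *Suppose $\mathbb ED<\infty$, $0<p<1$ and $R_*>1$. Then $\mathbb P(G)$ has a positive limit, and the following hold conditionally on $G$.*

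**(a)** *$Z/m\to\rho$ in probability.*

**(b)** *If $\mathbb ED^2<\infty$, then*
$$\frac{Z-m\rho}{\sqrt m}\Rightarrow\mathcal N(0,\sigma^2),\qquad \sigma^2=\operatorname{Var}\Phi-\chi\in(0,\infty).$$
*This remains true if the network is conditioned to have no loops or parallel edges, either between individuals or between households.*

**(c)** *If $\mathbb ED^2=\infty$, then $|Z-b_m|/\sqrt m\to\infty$ in probability for every deterministic sequence $b_m$.*

**(d)** *Put $\theta=1-z$ and $X_i=D_i(P_i-\theta)$. Then*
$$Z-m\rho=(cz+o_p(1))\sum_{i=1}^{mn}(X_i-\mathbb EX_i)+O_p(\sqrt m).$$
*Suppose that $\mathbb P(D>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, and choose $B_m$ with $mn\,\mathbb P(D>B_m)\to1$. Then $(Z-m\rho)/B_m\Rightarrow cz\,\mathcal Z$, where $\mathcal Z$ is the nondegenerate $\alpha$-stable variable with*
$$\log\mathbb Ee^{it\mathcal Z}=\mathbb E\int_0^\infty\big(e^{itx(P-\theta)}-1-itx(P-\theta)\big)\,\alpha x^{-\alpha-1}\,dx .$$

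The results of [1] also hold conditionally on the degrees. In that setting the criterion for a central limit theorem is different. Let $\nu_m$ be the empirical law of the types and $\bar\nu_m=\mathbb E[\nu_m\mid\text{degrees}]$.

**Theorem 2.** *Under the hypotheses of Theorem 1, the following hold for almost every degree sequence, conditionally on that sequence and on $G$. First, $Z/m\to\rho$ in probability. If $\mathbb ED^2<\infty$ or $P$ is constant, then*
$$\frac{Z-m\rho(\bar\nu_m)}{\sqrt m}\Rightarrow\mathcal N(0,\sigma_1^2),\qquad\sigma_1^2=\mathbb E\operatorname{Var}(\Phi\mid\text{degrees})-\chi\in(0,\infty).$$
*Otherwise $|Z-b_m|/\sqrt m\to\infty$ in probability for every sequence $b_m$ depending only on the degrees.*

The next result shows that the finite mean cannot be dropped from the law of large numbers.

**Theorem 3.** *Suppose that $\mathbb P(D>x)$ is regularly varying with index $-\alpha$, where $0<\alpha<1$, and that $0<P<1$ almost surely. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, independent of $(P_j)$. Conditionally on $G$,*
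$$\frac Zm\Rightarrow n-u(1-\Theta),\qquad\Theta=\frac{\sum_j\Gamma_j^{-1/\alpha}P_j}{\sum_j\Gamma_j^{-1/\alpha}}.$$
*The limit is nondegenerate unless $P$ is constant.*

Theorems 1 and 2 follow from a result for deterministic types. It allows unequal household sizes and arbitrary structure within households.

**Theorem 4.** *For each $m$, fix $m$ household types whose total number $\ell$ of half-edges is even. Suppose that their empirical law $\nu_m$ converges pointwise to a law $\nu$ satisfying (H), and that $\nu_m[d]\to\nu[d]$ and $\nu_m[n^2]\to\nu[n^2]$. Choose the pairing and the seed uniformly.*

*Let $G=\{Z\ge r_m\}$, where $r_m\to\infty$ and $r_m=o(m)$. Different choices of $r_m$ change $G$ only on an event of probability $o(1)$, and $\mathbb P(G)\to\pi$ for some $\pi=\pi(\nu)>0$. Conditionally on $G$,*
$$\frac{Z-m\rho(\nu_m)}{\sqrt m}\Rightarrow\mathcal N(0,\sigma_0^2),\qquad\sigma_0^2=\mathbb E\operatorname{Var}(\Phi\mid\kappa)-\chi\in(0,\infty).$$

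## 3. The exploration

Sections 3 and 4 prove Theorem 4. A subscript $v$ refers to household $v$, and $u_m,w_m,a_m,z_m,\rho_m$ refer to $\nu_m$. Constants $C$ do not depend on $m$, and "whp" means with probability tending to one.

By hypothesis, $d$ and $n^2$ are uniformly integrable under $(\nu_m)$. Therefore
$$\max_v(d_v+n_v^2)=o(m),\qquad \nu_m[\phi]\to\nu[\phi]\ \text{ whenever }|\phi|\le C(d+n^2).\tag{1}$$
The power series $u_m$ and $w_m$ have nonnegative coefficients and converge pointwise on $[0,1]$. They and their derivatives therefore converge locally uniformly on $[0,1)$. In particular, $z_m$ exists for large $m$, $z_m\to z$, and $\rho_m\to\rho$.

The joint law of the seed's household type and its position in that household converges in total variation. We may therefore work with deterministic seeds of one fixed type and position, and average at the end.

### Construction

Let $\mathcal I_0$ be the set of individuals that the seed reaches within its household. They are infected at time $0$. An unpaired half-edge is *live* if it is open and its owner is infected, and *dormant* otherwise. Let $A(t)$ count live half-edges and $L(t)$ count all unpaired half-edges.

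Give each half-edge $g$ an independent clock that rings at an Exp(1) time $\eta_g$. While $A\ge1$, select a live half-edge by a fixed rule and wait for the first of two events.

1. The clock of a dormant half-edge $g$ rings. Pair the selected half-edge with $g$. Infect the owner of $g$ and everyone it reaches within its household.
2. A fresh auxiliary clock of rate $A-1$ rings. Pair the selected half-edge with a uniformly chosen other live half-edge.

These *steps* occur at total rate $L-1$, and the partner is uniform among the other unpaired half-edges. The procedure therefore reveals part of a uniform pairing. It stops at the time $\tau$ when $A$ reaches $0$, and the infected set is then that of the epidemic.

Let $\mathcal F_t$ record the exploration and all clock rings up to time $t$. Put $T_i=\min_{g\in\mathcal S_i}\eta_g$, with $\min\emptyset=\infty$. For all $t\ge0$ define
$$U(t)=\sum_{i\notin\mathcal I_0}\mathbf 1\{T_i>t\},\qquad W(t)=\sum_{i\notin\mathcal I_0}\omega_i\mathbf 1\{T_i>t\}+\sum_{g\text{ closed}}\mathbf 1\{\eta_g>t\}.$$
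Both are sums of independent household processes, and
$$\mathbb EU(t)=mu_m(e^{-t})+O(1),\qquad\mathbb EW(t)=mw_m(e^{-t})+O(1).$$

Every live or paired half-edge has an infected owner. So whenever *any* clock rings by time $\tau$, its owner is infected then or was infected earlier. Conversely, every infection after time $0$ is caused by a ring in the same household. Hence, for $t\le\tau$, an individual $i\notin\mathcal I_0$ is uninfected exactly when $T_i>t$.

An open half-edge is dormant until its owner is infected, and a closed one is dormant until its clock rings. Consequently
$$Z=\sum_vn_v-U(\tau),\qquad A(t)=L(t)-W(t)\quad(t\le\tau).\tag{2}$$

Before $\tau$, the process $L-1$ jumps by $-2$ at rate $L-1$. So
$$\Lambda(t)=e^{2(t\wedge\tau)}\big(L(t\wedge\tau)-1\big)$$
is a martingale with $\Lambda(0)=\ell-1$ and predictable quadratic variation
$$\langle\Lambda\rangle_t=\int_0^{t\wedge\tau}4e^{4r}(L(r)-1)\,dr.\tag{3}$$

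Put $\bar U=(U-\mathbb EU)/\sqrt m$, $\bar W=(W-\mathbb EW)/\sqrt m$ and $\bar\Lambda=(\Lambda-\Lambda(0))/\sqrt m$.

**Lemma 5.** *Fix $0<\delta<t_+$. For $\delta\le t_1\le t_2\le t_+$ and $Y\in\{\bar U,\bar W,\bar\Lambda\}$,*
$$\|Y(t_1)\|_2\le C,\qquad\Big\|\sup_{t_1\le t\le t_2}|Y(t)-Y(t_1)|\Big\|_2\le C\sqrt{t_2-t_1}.$$

*Proof.* For $\bar\Lambda$, use (3), the bound $L\le\ell=O(m)$ and Doob's inequality.

Let $T$ be the minimum of $s$ clocks. Then $N(t)=\mathbf 1\{T>t\}+\int_0^ts\mathbf 1\{T>r\}\,dr$ is a martingale, and
$$\|N(t_2)-N(t_1)\|_2^2=\mathbb P(t_1<T\le t_2)\le se^{-s\delta}(t_2-t_1).$$
Also $\|\mathbf 1\{T>r\}\|_2\le e^{-s\delta/2}$ for $r\ge\delta$.

The individuals of household $v$ contribute to $U$ or $W$ a process $H_v(t)=\sum_i\gamma_i\mathbf 1\{T_i>t\}$ with $0\le\gamma_i\le1+s_i$. Write $H_v(t)=N_v(t)-\int_0^tV_v(r)\,dr$, where $N_v$ is a martingale and $V_v(r)=\sum_i\gamma_is_i\mathbf 1\{T_i>r\}$. Since $(1+s)^2e^{-s\delta/2}$ is bounded in $s$, the triangle inequality gives, for $r\ge\delta$,
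$$\|H_v(r)\|_2+\|V_v(r)\|_2\le Cn_v,\qquad\|N_v(t_2)-N_v(t_1)\|_2\le Cn_v\sqrt{t_2-t_1}.$$

Now centre and sum over the independent households, using $\sum_vn_v^2=O(m)$. Doob's inequality bounds the martingale part, and Minkowski's inequality bounds the integral. The closed half-edges add $O(m)$ mutually independent terms of the same form with $s=\gamma=1$, to which the same argument applies. ∎

### The early phase

For a half-edge $g$, let $k_g$ be the number of open half-edges other than $g$ whose owner $i$ satisfies $g\in\mathcal S_i$. Within each household, $\sum_gk_g=\sum_i\omega_i(s_i-1)$. For a uniformly chosen half-edge $g$, the law of $k_g$ therefore converges to a law with mean $R>1$. Let $q<1$ be the extinction probability of the Galton–Watson process with this offspring law.

**Lemma 6.** *There are $\delta>0$ and events $G_0$ with $\mathbb P(G_0)\to1-q^{A(0)}$ such that $\tau>\delta$ whp on $G_0$, while $Z$ and $m\tau$ are $O_p(1)$ off $G_0$.*

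*Proof.* Let $J$ be the total number of steps. Call a household *fresh* if it has no infected member. A step whose partner $g$ lies in a fresh household changes $A$ by $k_g-1$. Every step changes $A$ by at least $-2$.

Choose $K$ and $\gamma\in(0,1)$ such that $\ell^{-1}\sum_g(k_g\wedge K)\ge1+2\gamma$ for large $m$. By uniform integrability, there is $\varepsilon>0$ such that any set of at most $\varepsilon m$ households carries at most $\gamma\ell/(K+1)$ half-edges.

Let $\Delta_j$ be the minimum of $K-1$ and the change in $A$ at step $j$, and put $\Delta_j=\gamma$ for $j>J$. Before step $j$, at most $j$ households are not fresh. Each half-edge of a fresh household is chosen with probability at least $1/\ell$. So for $j\le J\wedge\varepsilon m$,
$$\mathbb E[\Delta_j+2\mid\text{past}]\ge\frac1\ell\sum_{g\text{ in fresh households}}\big((k_g\wedge K)+1\big)\ge2+\gamma.$$
If $J=j$, then $\Delta_1+\dots+\Delta_j\le0$. Azuma's inequality gives a constant $\gamma'>0$ such that
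$$\mathbb P(J=j)\le e^{-\gamma'j}\qquad(1\le j\le\varepsilon m).\tag{4}$$

For fixed $j$, (1) shows that the first $j\wedge J$ partners lie whp in distinct fresh households. Their types and positions converge to independent samples from the probability law giving mass $\nu(\kappa)/\mu$ to each pair $(\kappa,g)$. Hence $\mathbb P(J=j)$ converges to the probability that the Galton–Watson process with $A(0)$ ancestors has total size $j$. Also $Z$ is tight on $\{J\le j\}$. So is $m\tau$, because the first $j$ steps have rates at least $\ell-2j$.

By (4), the event $G_0=\{J>\varepsilon m\}$ therefore has the stated limiting probability, and the claims off $G_0$ hold. Finally, the number of steps by time $\delta$ is dominated by a Poisson variable of mean $\delta\ell$. Any $\delta<\varepsilon/\mu$ thus works. ∎

## 4. Proof of Theorem 4

If $A(0)=0$, then $Z$ is bounded, so assume $A(0)\ge1$. Put $t_*=-\log z$ and $t_+=t_*+1$. Take $\delta<t_*/3$ in Lemma 6.

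### Step 1: locating and linearising the stopping time

By (2), uniformly for $\delta\le t\le\tau\wedge t_+$,
$$A(t)=ma_m(e^{-t})+\sqrt m\,\{e^{-2t}\bar\Lambda(t)-\bar W(t)\}+O(1).\tag{5}$$
By Lemma 5, the expression in braces is uniformly $O_p(1)$. Since $A\ge0$ and $a(e^{-t_+})<0$, we have $\tau<t_+$ whp.

On $G_0$, the identity $A(\tau)=0$ now gives $a(e^{-\tau})\to0$, and hence $\tau\to t_*$ in probability. By (2) and Lemma 5, $Z/m\to\rho>0$ in probability on $G_0$. Together with Lemma 6, this shows that
$$G,\qquad G_0,\qquad G_1:=\{\tau>m^{-1/2}\}$$
agree up to events of probability $o(1)$. Averaging $1-q^{A(0)}$ over the seed gives $\pi$. It is positive because open half-edges have positive density.

On $G_1$, Lemma 5 allows us to replace $\tau$ by $t_*$ in $\bar U$, $\bar W$ and $\bar\Lambda$, with error $o_p(1)$. Evaluating (5) at $\tau$ and using $a_m(z_m)=0$, we get
$$\sqrt m\,(e^{-\tau}-z_m)=\frac{\bar W(t_*)-z^2\bar\Lambda(t_*)}{a'(z)}+o_p(1).$$
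Substitution in (2) yields
$$\frac{m\rho_m-Z}{\sqrt m}=\bar U(t_*)+c\bar W(t_*)-cz^2\bar\Lambda(t_*)+o_p(1)\quad\text{on }G_1.\tag{6}$$

### Step 2: a martingale with small jumps

For $0\le t\le t_*$, let $F(t)=\mathbb E[U(t_*)+cW(t_*)\mid\mathcal F_t]$. Explicitly,
$$F(t)=\sum_{i\notin\mathcal I_0}(1+c\omega_i)e^{-s_i(t_*-t)}\mathbf 1\{T_i>t\}+c\sum_{g\text{ closed}}e^{-(t_*-t)}\mathbf 1\{\eta_g>t\}.$$
This is a sum of independent household martingales $F_v$. The main term of (6) is $M(t_*)$, where
$$M(t)=m^{-1/2}\big\{F(t)-F(0)-cz^2(\Lambda(t)-\Lambda(0))\big\}.$$

If $T$ is the minimum of $s$ clocks, the process $e^{-s(t_*-t)}\mathbf 1\{T>t\}$ has at most one jump on $[0,t_*]$. The jump is downward, of size $\zeta=e^{-s(t_*-T)}\mathbf 1\{T\le t_*\}$. Direct integration gives
$$\mathbb E\zeta^4\le\mathbb E\zeta^2=z^s-z^{2s},\qquad\mathbb E[2e^{2T}\zeta]=sz^s(z^{-2}-1).\tag{7}$$

Let $\Xi_v=\sum_{i\in v\setminus\mathcal I_0}(1+c\omega_i)\zeta_i$. Since $\omega_i\le s_i$ and $(1+cs)z^{s/4}$ is bounded in $s$, we have $\|\Xi_v\|_4\le Cn_v$. By (1),
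$$\sum_v\mathbb E\Xi_v^4\le C\sum_vn_v^4=o(m^2).\tag{8}$$

Each jump of $F$ comes from one clock in one household $v$, and has size at most $\Xi_v+c$. The jumps of $\Lambda$ on $[0,t_*]$ are bounded. Hence
$$\mathbb E\sup_{t\le t_*}|\Delta M(t)|\to0.\tag{9}$$

### Step 3: the quadratic variation

All our processes have finite variation, so their quadratic variations $[\,\cdot\,]$ are sums of squared jumps.

Up to time $\tau$, a jump of $F$ at time $r$ means that an individual is infected or a closed half-edge is paired. So it occurs at a step, where $\Delta\Lambda(r)=-2e^{2r}$. With $Q(t)=\sum_{r\le t}2e^{2r}|\Delta F(r)|$, we obtain
$$m[M]_t=[F]_t-2cz^2Q(t\wedge\tau)+c^2z^4[\Lambda]_t.\tag{10}$$
We treat the three terms in turn.

*First term.* The variable $[F_v]_t$ is the sum of the squared jumps of its closed-half-edge terms, plus a nonnegative remainder of at most $\Xi_v^2+2c\Xi_v$. Those squared jumps are independent and bounded. So (8) gives $\operatorname{Var}[F]_t=o(m^2)$.

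Apart from the seed's household, $\mathbb E[F_v]_t$ depends only on the type of $v$. It is continuous in $t$ and at most $C(n_v^2+d_v)$. By (1), $[F]_t/m$ converges in $L^2$ to a deterministic continuous function vanishing at $0$. Since $\mathbb E[F_v]_{t_*}=\operatorname{Var}F_v(t_*)$, the value of this function at $t_*$ is $\mathbb E\operatorname{Var}(\Phi\mid\kappa)<\infty$.

*Second term.* The same argument shows that $Q(t)/m$ converges in probability to a deterministic continuous function. The convergence is uniform because $Q$ is increasing. On $G_1$ we may therefore replace $Q(t\wedge\tau)$ by $Q(t)$, with error $o_p(m)$.

The definition of $c$ says that $u'(z)+cw'(z)=2c\mu z$. So by (7),
$$Q(t_*)/m\to(z^{-2}-1)\,z\,\{u'(z)+cw'(z)\}=2c\mu(1-z^2).$$

*Third term.* The martingale $[\Lambda]-\langle\Lambda\rangle$ has variance $O(m)$. By (3) and Doob's inequality, $\Lambda/m\to\mu$ in probability, uniformly on $[0,t_*]$. Hence, on $G_1$,
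$$[\Lambda]_t/m\to\int_0^t4\mu e^{2r}\,dr=2\mu(e^{2t}-1).$$

Inserting these limits in (10), we find that on $G_1$ the process $[M]_t$ converges in probability, for each $t$, to a deterministic continuous function. Its value at $t_*$ is
$$\mathbb E\operatorname{Var}(\Phi\mid\kappa)-4c^2\mu z^2(1-z^2)+2c^2\mu z^2(1-z^2)=\sigma_0^2.$$

To see that $\sigma_0^2>0$, consider the steps of the second kind during $[t_*/3,t_*/2]$. They occur at rate $A-1$, so by (5) their number on $G_1$ is $m\int_{t_*/3}^{t_*/2}a(e^{-t})\,dt+o_p(m)$, and the integral is positive. The process $F$ does not jump at these steps, so each adds at least $4c^2z^4/m$ to $[M]$.

### Step 4: conditioning on a major outbreak

Put $t_0=m^{-1/2}$. Since $G_1\in\mathcal F_{t_0}$, the process $M(t\vee t_0)-M(t_0)$ is a martingale under $\mathbb P(\cdot\mid G_1)$.

Moreover $\mathbb EM(t_0)^2=\mathbb E[M]_{t_0}\to0$. Indeed, $\mathbb E[\Lambda]_{t_0}=O(mt_0)$, and the increasing functions $t\mapsto\mathbb E[F]_t/m$ converge to a continuous function vanishing at $0$.

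We apply the martingale central limit theorem [6, Theorem 7.1.4]. It states that martingales started at $0$ which satisfy (9), and whose quadratic variations converge in probability at each time to a deterministic continuous function, converge to the centred Gaussian martingale with that variance function. As $\mathbb P(G_1)$ is bounded away from $0$, both conditions hold under $\mathbb P(\cdot\mid G_1)$.

Thus $M(t_*)\Rightarrow\mathcal N(0,\sigma_0^2)$ given $G_1$. With (6), this proves Theorem 4. ∎

## 5. Proofs of Theorems 1 and 2

### Dependence of the centring on the types

In the setting of Theorem 4, let $y_m\to z$. Cauchy's mean value theorem gives $u_m(y_m)-u_m(z_m)=c_ma_m(y_m)$ with $c_m\to c$. Hence
$$m\rho_m=\sum_v\big(n_v-u_v(y_m)\big)+c_m\sum_va_v(y_m).\tag{11}$$

Now return to the model of Section 1, with the types taken from one infinite i.i.d. sequence. If $\ell$ is odd, add one household consisting of one individual with one closed half-edge. This reproduces the rule of ignoring a left-over half-edge. It changes $Z$ and the sums in (11) by $O(1)$, so we suppress it.

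We treat two settings together. In the *unconditional* setting, put $\bar\nu_m=\nu$. In the *conditional* setting, $\mathbb P$ and $\mathbb E$ are conditional on the degrees, and $\bar\nu_m$ is as in Theorem 2. In both, the types are independent and $\bar\nu_m=\mathbb E\nu_m$.

By the strong law, $\nu_m$ and $\bar\nu_m$ almost surely satisfy the convergence hypotheses of Theorem 4. In particular, the root $\bar z_m$ associated with $\bar\nu_m$ tends to $z$.

The event $G$ of Section 1 lies between $\{Z\ge n\log m\}$ and $\{Z\ge\log m\}$. So Theorem 4 applies given the types. Put $Z^\circ=(Z-m\rho_m)/\sqrt m$ and let $N$ be standard normal. For bounded continuous $\varphi$,
$$\mathbb E[\varphi(Z^\circ)\mathbf 1_G\mid\text{types}]\to\pi\,\mathbb E\varphi(\sigma_0N)\quad\text{almost surely}.\tag{12}$$
Therefore $\mathbb P(G)\to\pi$ and, for any uniformly bounded functions $H_m$ of the types,
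$$\mathbb E[H_m\varphi(Z^\circ)\mid G]-\mathbb E[H_m]\,\mathbb E\varphi(\sigma_0N)\to0.\tag{13}$$
In words, conditioning on $G$ does not change limit laws of functions of the types, and $Z^\circ$ is asymptotically independent of them. Since $\rho_m\to\rho$, both laws of large numbers follow.

We shall use the identity
$$a_\kappa(y)=y\{\omega-(1-y)d\}-\sum_i\omega_iy^{s_i}.\tag{14}$$
For $y$ near $z$, the last sum, $u_\kappa(y)$ and their derivatives are all bounded by $Cn$, because $\omega_i\le s_i$. Averaging (14) at $y=z$ gives $z\mu(p-\theta)=\nu[\sum_i\omega_iz^{s_i}]$, so
$$p>\theta.\tag{15}$$

### The Gaussian limits

Put $Y_v(y)=n_v-u_v(y)+ca_v(y)$. Then $Y_v(z)$ is the value of $\mathbb E[\Phi\mid\kappa]$ at the type of $v$.

In the unconditional setting with $\mathbb ED^2<\infty$, the $a_v(z)$ are i.i.d., centred and square integrable. So (11) with $y_m=z$ gives
$$m\rho_m-m\rho=\sum_v(Y_v(z)-\rho)+o_p(\sqrt m).$$
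The classical central limit theorem and (13) give a normal limit with variance
$$\sigma_0^2+\operatorname{Var}\mathbb E[\Phi\mid\kappa]=\operatorname{Var}\Phi-\chi.$$
This proves the first claim of Theorem 1(b). The argument applies to i.i.d. types from any law satisfying (H) and $\nu[d^2]<\infty$, with $G$ as in Theorem 4. In particular it covers unequal household sizes.

In the conditional setting, we have
$$\operatorname{Var}\omega_i=D_i\,\mathbb E[P(1-P)]+D_i^2\operatorname{Var}P.$$
Suppose that $\mathbb ED^2<\infty$ or $P$ is constant. Then $\sum_v\operatorname{Var}\omega_v=O(m)$ for almost every degree sequence. Apply (11) with $y_m=\bar z_m$, noting that $\sum_v\mathbb Ea_v(\bar z_m)=0$. By (14), replacing $c_m$ by $c$ and $\bar z_m$ by $z$ in the centred sums costs $o_p(\sqrt m)$. Thus
$$m\rho_m-m\rho(\bar\nu_m)=\sum_v\big(Y_v(z)-\mathbb EY_v(z)\big)+o_p(\sqrt m).$$

Under the unconditional law, these summands are i.i.d. and square integrable. Apply the strong law to their conditional second moments, and to those moments restricted to values exceeding each integer level in modulus. This gives convergence of the variance and Lindeberg's condition for almost every degree sequence. By (13) and the law of total variance, we obtain the normal limit of Theorem 2, with variance $\sigma_1^2\ge\sigma_0^2>0$.

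### The expansion and the stable limit

Put $\Sigma_m(y)=\sum_{i=1}^{mn}D_i(P_i-1+y)$. In either setting, $\sum_i(\omega_i-D_iP_i)$ is centred and has variance $O(m)$. So for deterministic $y_m\to z$, (14) gives
$$\sum_v\big(a_v(y_m)-\mathbb Ea_v(y_m)\big)=y_m\big(\Sigma_m(y_m)-\mathbb E\Sigma_m(y_m)\big)+O_p(\sqrt m).\tag{16}$$
The first sum in (11) has variance $O(m)$, and $Z^\circ=O_p(1)$ on $G$. Taking $y_m=z$ in the unconditional setting proves the expansion in Theorem 1(d).

Suppose now that the tail of $D$ is regularly varying with $1<\alpha<2$. Since $|P-\theta|\le1$, dominated convergence gives
$$\frac{\mathbb P(\pm X_1>x)}{\mathbb P(D>x)}\to\mathbb E(P-\theta)_\pm^\alpha\qquad(x\to\infty).$$
By (15), the limit with the plus sign is positive. The classical stable limit theorem [7, §XVII.5] then gives $B_m^{-1}\sum_i(X_i-\mathbb EX_i)\Rightarrow\mathcal Z$. By (13), this also holds given $G$. Since $B_m/\sqrt m\to\infty$, Theorem 1(d) follows.

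### Necessity of the moment conditions

Assume $\mathbb ED^2=\infty$. In the conditional setting, assume also that $P$ is not constant. Suppose, for a contradiction, that $\mathbb P(|Z-b_m|\le K\sqrt m\mid G)$ stays bounded away from $0$ along a subsequence, for some $K$.

Along this subsequence $b_m/m\to\rho$. So there are deterministic $y_m\to z$ with $m(n-\mathbb Eu_m(y_m))=b_m$. By (11) and (16), there are deterministic $b_m'$ such that, on $G$,
$$Z-b_m=c_my_m\big(\Sigma_m(y_m)-b_m'\big)+O_p(\sqrt m).$$
Hence $\mathbb P(|\Sigma_m(y_m)-b'_m|\le K'\sqrt m)$ stays bounded away from $0$ for some $K'$.

Esseen's inequality [5] states that a sum $\Sigma$ of independent variables, with symmetrisations $\tilde X_i$, satisfies
$$\sup_b\mathbb P(|\Sigma-b|\le\lambda)\le C\lambda\Big(\sum_i\mathbb E[\tilde X_i^2\wedge\lambda^2]\Big)^{-1/2}.$$
Take $\lambda=K'\sqrt m$. We reach a contradiction once we show that $m^{-1}\sum_i\mathbb E[\tilde X_i^2\wedge\lambda^2]\to\infty$.

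In the unconditional setting this follows from Fatou's lemma, since $D(P-\theta)$ has infinite variance by (15). In the conditional setting, $\tilde X_i=D_i(P_i-P_i')$ with $P_i'$ an independent copy of $P_i$. The claim then follows from the strong law at each fixed truncation level, since $\mathbb ED^2\operatorname{Var}P=\infty$.

This proves Theorem 1(c) and completes the proof of Theorem 2.

### Conditioning on a simple network

Assume $\mathbb ED^2<\infty$ and condition on the types. A *defect* is a loop or a pair of parallel edges, where the vertices are either the individuals or the households. Let $X$ count the defects. Almost surely the empirical degree law converges with its first two moments. The standard Poisson moment calculation [8, Chapter 7] then gives
$$\mathbb E\binom Xk\to\frac{\lambda^k}{k!}\qquad(k\ge0),$$
where $\lambda<\infty$ depends only on the two limiting moments.

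Fix $k$, and condition on the presence of $k$ specified compatible defects. The remaining half-edges are paired uniformly. Merge the at most $2k$ households involved into one. Delete the prescribed half-edges, and for each deleted open half-edge add an internal arc from its owner to its partner's owner.

This leaves $Z$ unchanged and produces a population satisfying the hypotheses of Theorem 4 with the same $\nu$. By (14), both sums in (11), evaluated at $y_m=z_m$, change by $O(1)$. So the centring changes by $O(1)$.

Thus (12) holds conditionally on the specified defects. It holds uniformly over their choice, since the choice for each $m$ was arbitrary. Summing over the choices,
$$\mathbb E\Big[\binom Xk\varphi(Z^\circ)\mathbf 1_G\Big]\to\frac{\lambda^k}{k!}\,\pi\,\mathbb E\varphi(\sigma_0N).$$

The partial sums of $\sum_k(-1)^k\binom Xk$ bound $\mathbf 1\{X=0\}$ alternately from above and below. Taking $\varphi\ge0$, we obtain (12) with $G$ replaced by $G\cap\{X=0\}$ and $\pi$ by $e^{-\lambda}\pi$. Hence (13), and with it the proof of the Gaussian limit, holds under this conditioning too. This completes the proof of Theorem 1. ∎

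## 6. Proof of Theorem 3

Here $\ell/m\to\infty$ almost surely. We use the construction of Section 3, for which (2) and (3) need no moment assumptions.

Let $\theta_m$ be the fraction of half-edges that are open. Given all the $D_i$ and $P_i$, it has mean $\sum_iD_iP_i/\ell$ and variance at most $1/\ell$. By [15], the decreasing rearrangement of $(D_i/\ell)$ converges in law, as a summable sequence, to $(\Gamma_j^{-1/\alpha}/\sum_k\Gamma_k^{-1/\alpha})_j$. Hence $\theta_m\Rightarrow\Theta$, and $\Theta\in(0,1)$ almost surely. The seed's household has $O_p(1)$ half-edges, so $\theta_m$ is asymptotically independent of $A(0)$.

By the law of large numbers and monotonicity, $U(t)/m\to u(e^{-t})$ locally uniformly in probability. If $A(0)=0$, there is no major outbreak. It therefore suffices to prove that
$$e^{-\tau}=1-\theta_m+o_p(1)\quad\text{on }\{A(0)\ge1\}.\tag{17}$$
We may fix $\gamma>0$ and work on the event $\gamma\le\theta_m\le1-\gamma$.

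First we show that the number of steps $J$ tends to infinity in probability. The first partner lies whp outside the seed's household. Its owner's degree tends to infinity in probability, because $\ell/m\to\infty$. The owner's transmission probability is an independent positive sample, so its number of open half-edges also tends to infinity. All of these are eventually paired, so $J\to\infty$.

Next put $K=\lceil12/\gamma\rceil$. At most $Kmn=o(\ell)$ open half-edges have an owner with $\omega_i\le K$. Suppose that fewer than $\gamma\ell/2$ open half-edges have infected owners. Then, with probability at least $\gamma/4$, the next step hits an uninfected individual with $\omega_i>K$, which raises $A$ by at least $K-1$. The increment of $A$, truncated at $K-1$, thus has conditional mean at least $(K+1)\gamma/4-2\ge1$.

If $J<\gamma\ell/4$, the supposition holds throughout, because at the end every open half-edge with an infected owner is paired. As in (4), Azuma's inequality gives $\mathbb P(J=j\mid\text{types})\le e^{-\gamma'j}$ for $1\le j<\gamma\ell/4$. Since $J\to\infty$, we conclude that $J\ge\gamma\ell/4$ whp. Steps occur at rate at most $\ell$, so $\tau>\delta:=\gamma/8$ whp.

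Define $t_+$ by $e^{-t_+}=\gamma/2$. We have three estimates.

- By (3) and Doob's inequality, $\Lambda/\ell\to1$ in probability, uniformly on $[0,t_+]$.
- The open part of $W$ is decreasing, and its mean at time $\delta$, given the types, is at most $\sum_is_ie^{-s_i\delta}=O(m)=o(\ell)$.
- By the Glivenko–Cantelli theorem, the closed part of $W(t)$ is $\ell(1-\theta_m)e^{-t}+o_p(\ell)$, uniformly in $t$.

So (2) gives
$$A(t)/\ell=e^{-t}(e^{-t}-1+\theta_m)+o_p(1)$$
uniformly on $[\delta,\tau\wedge t_+]$. The main term is at most $-\gamma^2/4$ at $t_+$, so $\tau<t_+$ whp. Then $A(\tau)=0$ gives (17).

Finally, $u$ is strictly increasing, and $\operatorname{Var}\Theta$ is a positive multiple of $\operatorname{Var}P$. This proves the claim about nondegeneracy. ∎

**Scope.** When $\mathbb ED^2=\infty$, our results concern the configuration multigraph. We do not treat conditioning on simplicity in that case.

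## References

1. F. Ball, D. Sirl, P. Trapman. Threshold behaviour and final outcome of an epidemic on a random network with household structure. *Adv. Appl. Probab.* 41 (2009), 765–796.
2. F. Ball. Central limit theorems for SIR epidemics and percolation on configuration model random graphs. *Ann. Appl. Probab.* 31 (2021), 2091–2142; arXiv:1812.03105.
3. F. Ball, P. Neal. The asymptotic variance of the giant component of configuration model random graphs. *Ann. Appl. Probab.* 27 (2017), 1057–1092.
4. A. D. Barbour, A. Röllin. Central limit theorems in the configuration model. *Ann. Appl. Probab.* 29 (2019), 1046–1069.
5. C.-G. Esseen. On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* 9 (1968), 290–308.
6. S. Ethier, T. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
7. W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
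8. R. van der Hofstad. *Random Graphs and Complex Networks*, Vol. 1. Cambridge University Press, 2017.
9. R. van der Hofstad, J. van Leeuwaarden, C. Stegehuis. Hierarchical configuration model. arXiv:1512.08397.
10. S. Janson. Asymptotic normality in random graphs with given vertex degrees. arXiv:1812.08063.
11. S. Janson. Random graphs with given vertex degrees and switchings. arXiv:1901.09744.
12. S. Janson, M. Luczak. Asymptotic normality of the k-core in random graphs. *Ann. Appl. Probab.* 18 (2008), 1085–1137.
13. S. Janson, M. Luczak. A new approach to the giant component problem. arXiv:0707.1786.
14. S. Janson, M. Luczak, P. Windridge. Law of large numbers for the SIR epidemic on a random graph with given degrees. *Random Structures Algorithms* 45 (2014), 726–763.
15. R. LePage, M. Woodroofe, J. Zinn. Convergence to a stable distribution via order statistics. *Ann. Probab.* 9 (1981), 624–632.
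16. T. Nogawa, T. Hasegawa. Non-Gaussian limit distributions of giant-component sizes in inhomogeneous networks. arXiv:2611.13683 (2026).
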